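\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\OM}{\mathsf M}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sal}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Circle actions and deconing]{Circle actions and the cone-decone homeomorphism for oriented matroids}
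\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every oriented matroid of rank $r$ has a complexified complement $M$, a $2r$-manifold with the homotopy type of the Salvetti complex. We prove that $M$ is homeomorphic to the product of $\C^*$ with the complement of the decone, whether or not the oriented matroid is realizable. The resulting free action of $\C^*$ extends multiplication by real and by purely imaginary scalars. Delucchi and Falk obtained this splitting up to homotopy, using a poset $\QQ$ of pairs of topes with an action of $\Z_4$.

We also show that their action extends to an explicit free circle action on $|\QQ|$, and that $|\QQ|$ is PL homeomorphic to $S^1\times|d\QQ|$. It follows that every oriented matroid has a locally trivial Milnor fibration with periodic monodromy.
\end{abstract}
\maketitle

\section{Introduction}

Let $\A=\{H_f\}_{f\in E}$ be a finite set of hyperplanes in $\C^r$, the kernels of real linear forms $\alpha_f$, and fix $e\in E$. The scalars act freely on the complement $M(\A)$, and every orbit meets the affine hyperplane $\{\alpha_e=1\}$ once. If $d\A$ denotes the \emph{decone}, the arrangement induced on that hyperplane, we obtain a homeomorphism
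\begin{equation}\label{eq:classical}
M(\A)\cong \C^*\times M(d\A).
\end{equation}

Both sides of \eqref{eq:classical} make sense for any loop-free oriented matroid $\OM$. By the theorem of Folkman and Lawrence, $\OM$ is represented by a centrally symmetric arrangement of pseudospheres, whose cones are pseudohyperplanes $P_f\subset\R^r$. Deshpande \cite{De} studied the manifold
\[
M=(\R^r+i\R^r)\setminus\bigcup_{f\in E}(P_f+iP_f)
\]
and showed that it has the homotopy type of the Salvetti complex $|\Sal|$; see also \cite{Sa,BZ}. It contains a decone $dM$ (Definition~\ref{def:M}). The proof of \eqref{eq:classical}, however, breaks down. Pseudohyperplanes are not closed under addition, so in general the only scalars that visibly preserve $M$ are those in
\[
\Gamma:=\R^*\cup i\R^*\cong\R_{>0}\times\Z_4 .
\]

Several consequences of \eqref{eq:classical} are known to survive. Cordovil \cite{Co} split the fundamental group. Delucchi and Falk \cite{DF} split the homotopy type, proving $|\Sal|\simeq S^1\times|d\Sal|$. They replaced $\Sal$ by a homotopy equivalent poset $\QQ$ of pairs of topes, on whose order complex $\Z_4$ acts as a substitute for the circle. More recently, M\"ucksch and Yoshinaga \cite{MY} modelled the Milnor fibration of an oriented matroid by a poset quasi-fibration, and Coron and Lyskov \cite{CL} constructed a categorical circle action on the Deligne groupoid. In rank three, Ruberman and Starkston \cite{RuS} complexified pseudoline arrangements to topological line arrangements in $\C P^2$. To our knowledge, \eqref{eq:classical} itself has not been established for oriented matroids.

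Section~\ref{sec:prep} collects the topological tools. We then
\begin{itemize}
\item identify $|\QQ|$ with a rotation-invariant subset of the torus $(S^1)^E$, which extends the $\Z_4$-action to a free circle action and gives a PL homeomorphism $|\QQ|\cong S^1\times|d\QQ|$ (Theorem~\ref{thm:torus});
\item construct an approximate addition for pseudohyperplane arrangements, and with it a homotopy from the identity to multiplication by $i$ that respects the complexified arrangement (Section~\ref{sec:complex});
\item prove our main result, a $\Gamma$-equivariant homeomorphism
\[
M\cong\C^*\times dM
\]
for every loop-free oriented matroid and every $e$ (Theorem~\ref{thm:main}).
\end{itemize}

Thus the action of $\Gamma$ on $M$ always extends to a free action of $\C^*$. For $r\ge4$ the homeomorphism comes from Wall's $\pi$-$\pi$ theorem. The point is that the homotopy above is defined on the whole ambient space, which forces the normal invariant to vanish. For $r=3$ we use an averaging argument, and the action extends across the pseudohyperplanes. We do not know whether it can be so extended in higher rank (Remark~\ref{rem:open}).

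\section{Topology of posets and open manifolds}\label{sec:prep}

Posets are finite, and $|\PP|$ is the geometric realization of the order complex of $\PP$.

\begin{remark}[Step functions; cf.\ \cite{Dr}]\label{rem:step}
Consider a point $\sum t_jp_j$ of $|\PP|$, with $p_0<\dots<p_k$ and all $t_j>0$. We record it as the weakly increasing step function $(0,\pi/2)\to\PP$ that takes the value $p_j$ on an interval of length $t_j\pi/2$, ignoring values at the jumps. Order-preserving maps act by composition. The standard PL homeomorphism $|\PP\times\PP'|\cong|\PP|\times|\PP'|$ sends a step function to its two components. If $\RR\subseteq\PP$ has the induced order, then $|\RR|$ consists of the step functions with values in $\RR$.
\end{remark}

We regard $\PP$ itself as a space whose open sets are the order ideals.

\begin{lemma}[McCord \cite{Mc}]\label{lem:mccord}
The map $\min\colon|\PP|\to\PP$, $\sum t_jp_j\mapsto p_0$, is a weak homotopy equivalence, natural in $\PP$. A continuous map $g\colon Y\to\PP$ is a weak homotopy equivalence if $g^{-1}(\PP_{\le p})$ is contractible for every $p$.
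\end{lemma}

We refer to \cite{RS} for PL topology. A \emph{ball complex} is a finite regular cell decomposition of a polyhedron whose closed cells are PL balls. If $\PP$ is its face poset, barycentric subdivision identifies it with $|\PP|$. The open cell $p$ then consists of the points whose support has maximum $p$.

\begin{remark}\label{rem:cells}
For any $\RR\subseteq\PP$, the union of the open cells in $\RR$ deformation retracts onto $|\RR|$: shrink the barycentric coordinates outside $\RR$ to zero and renormalize.
\end{remark}

\begin{definition}
Let $N$ be a PL manifold without boundary. A \emph{core} of $N$ is a compact connected PL submanifold $K$ of codimension zero such that $N$ is obtained from $K$ by attaching an open collar $\partial K\times[0,\infty)$, the boundary $\partial K$ is nonempty and connected, and $\pi_1(\partial K)\to\pi_1(K)$ is an isomorphism.
\end{definition}

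\begin{lemma}\label{lem:core}
Let the ball complex $B$ be a PL $n$-manifold. Let $A\supseteq\partial B$ be a subcomplex with $B\setminus A$ nonempty and connected, and let $\RR$ be the poset of cells not in $A$. If $\dim|\RR|\le n-3$, then $B\setminus A$ has a core. So does its quotient by any finite group that acts freely and piecewise linearly on $B$ and preserves $A$.
\end{lemma}

\begin{proof}
In the barycentric subdivision, $A$ and $|\RR|$ are full subcomplexes on complementary sets of vertices. The closed complement $K$ of a derived neighborhood of $A$ is therefore a regular neighborhood of $|\RR|$, and $B\setminus A$ is $K$ with an open collar attached. The space $K\setminus|\RR|$ deformation retracts onto $\partial K$. By general position, $(K,\partial K)$ is $2$-connected, so $K$ is a core.

In the quotient, take the closed complement of a regular neighborhood of the image of $A$. By uniqueness of regular neighborhoods it is covered by a copy of $K$. Hence it too is $2$-connected relative to its boundary.
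\end{proof}

We recall some surgery theory; see \cite[Chapter 10]{Wa} and \cite[Chapter 2]{MM}. A degree one normal map to a compact oriented PL manifold $(K,\partial K)$ has a \emph{normal invariant} in $[K,G/PL]$. This invariant is compatible with restriction to submanifolds of codimension zero. For a homotopy equivalence of pairs it does not depend on the bundle data. The space $G/PL$ is simply connected.

\begin{theorem}[Wall {\cite[Theorem 3.3 and Chapter 10]{Wa}}]\label{thm:wall}
Let $K,K'$ be compact connected oriented PL manifolds of dimension at least $6$. Suppose that $\partial K$ is nonempty and connected and that $\pi_1(\partial K)\to\pi_1(K)$ is an isomorphism. Then every simple homotopy equivalence of pairs $(K',\partial K')\to(K,\partial K)$ with trivial normal invariant is homotopic to a PL homeomorphism.
\end{theorem}

We will use it in the following form.

\begin{lemma}\label{lem:recognition}
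Let $\phi\colon\Omega'\to\Omega$ be a proper map of degree one between connected oriented PL $n$-manifolds without boundary, $n\ge6$. Assume that $\Omega'$ is stably parallelizable and that $\Omega\simeq S^1$. Let $N\subseteq\Omega$ be open and put $N'=\phi^{-1}(N)$. If $N$ and $N'$ have cores and $\phi\colon N'\to N$ is a homotopy equivalence, then $\phi\colon N'\to N$ is homotopic to a PL homeomorphism.
\end{lemma}

\begin{proof}
Choose cores $K\subset N$ and $K'\subset N'$, and let $c\colon N\to K$ collapse the collar. Then $g=c\circ\phi|_{K'}\colon K'\to K$ is a homotopy equivalence. Write $\pi$ for the common fundamental group.

\emph{Step 1: we may assume that $g$ is simple.} Every element of $\mathrm{Wh}(\pi)$ is the torsion of an $h$-cobordism $W$ on $\partial K'$. By the weak $h$-cobordism theorem, $W$ with its far end removed is PL homeomorphic to $\partial K'\times[0,\infty)$ \cite[Chapters 6 and 7]{RS}. So $N'\cong\inte(K'\cup W)$ relative to $K'$. Hence $N'$ has a core $K''\supset K'$ for which the inclusion of $K'$ has any prescribed torsion. By the composition formula we can choose $K''$ so that $c\circ\phi|_{K''}$ is simple, and we replace $K'$ by $K''$.

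\emph{Step 2: $g$ is a simple equivalence of pairs.} Enlarging $K'$ along its collar does not change the torsion. As $\phi$ is proper, we may thus assume $\phi^{-1}(K)\subset\inte K'$. Then $g(\partial K')\subseteq\partial K$, and $g$ coincides with $\phi$ over $\inte K$. In particular $g$ has degree one.

On chains with coefficients in $\Z\pi$ we have $g_*\circ(\cap[K'])\circ g^*\simeq\cap[K]$. Both duality maps are simple equivalences \cite[Theorem 2.1]{Wa}, and so is $g^*\colon C^*(K)\to C^*(K')$. Hence $C_*(K',\partial K')\to C_*(K,\partial K)$ is a simple equivalence. By additivity of torsion, so is $C_*(\partial K')\to C_*(\partial K)$. Both boundaries have fundamental group $\pi$, so $g\colon\partial K'\to\partial K$ is a simple homotopy equivalence.

\emph{Step 3: the normal invariant of $g$ is trivial.} A stable framing of $\Omega'$ covers both $\phi$ and $g$ by maps from the stable normal bundle to a trivial bundle. For each compact submanifold $Y\subset\Omega$ of codimension zero, making $\phi$ transverse to $\partial Y$ gives a degree one normal map to $(Y,\partial Y)$. Let $\eta_Y\in[Y,G/PL]$ be its invariant.

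Let $K_0\subset\inte K$ be obtained from $K$ by removing a boundary collar. The normal invariant of $g$ restricts to $\eta_{K_0}$. Since $\Omega\simeq S^1$ and $K_0$ is compact, we can choose $Y$ with $K_0\subset\inte Y$ so that this inclusion factors, up to homotopy, through a circle. As $G/PL$ is simply connected, $\eta_{K_0}=\eta_Y|_{K_0}$ is trivial. The claim follows because $K_0\hookrightarrow K$ is a homotopy equivalence.

By Theorem~\ref{thm:wall}, $g$ is homotopic to a PL homeomorphism. Its extension over the collars is homotopic to $\phi|_{N'}$.
\end{proof}

\section{Continuous circle action on pairs of topes}\label{sec:torus}

From now on $\OM$ is a loop-free oriented matroid of rank $r\ge1$ on a finite set $E$, with covectors $\FF$ and topes $\TT$, and $e\in E$ is fixed. As in \cite{BLSWZ}, $X\circ Y$ denotes composition, $S(X,Y)=\{f\mid X_f=-Y_f\neq0\}$, and sign vectors are ordered coordinatewise by $0<+$ and $0<-$.

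\begin{definition}[\cite{Sa,DF}]
The \emph{Salvetti poset} is $\Sal=\{(F,C)\in\FF\times\TT\mid F\le C\}$, where $(F,C)\le(F',C')$ means $F\ge F'$ and $F\circ C'=C$. The poset $\QQ$ is the set $\TT\times\TT$ with
\[
(T,R)\le(T',R')\iff S(T',T)\subseteq S(T',R)\subseteq S(T',R').
\]
The subposets $d\Sal$ and $d\QQ$ are defined by $F_e=+$ and by $T_e=R_e=+$, respectively. The order-reversing map $\rho(T,R)=(-R,T)$ generates an action of $\Z_4$ on $|\QQ|$.
\end{definition}

\begin{remark}\label{rem:DF}
It is shown in \cite{DF} that the poset map $\iota(F,C)=(C,F\circ(-C))$ induces homotopy equivalences $|\Sal|\simeq|\QQ|$ and $|d\Sal|\simeq|d\QQ|$.
\end{remark}

\begin{definition}
Let $S^1\subset\C$ be the unit circle, and set
\[
\CC:=\{z\in(S^1)^E\mid \sgn\re(\lambda z)\in\TT\text{ for all but finitely many }\lambda\in S^1\}.
\]
The diagonal circle preserves $\CC$ and acts freely on it. We give the torus the PL structure of its angle coordinates.
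\end{definition}

\begin{theorem}\label{thm:torus}
There is a PL homeomorphism $|\QQ|\cong\CC$ that carries $\rho$ to multiplication by $i$ and $|d\QQ|$ to $\{z\in\CC\mid z_e=1\}$. Hence the $\Z_4$-action on $|\QQ|$ extends to a free circle action, and
\[
S^1\times|d\QQ|\to|\QQ|,\qquad(\lambda,w)\mapsto\lambda w,
\]
is an equivariant PL homeomorphism.
\end{theorem}

\begin{proof}
Let $\QQ_f$ be the poset of pairs of topes of the rank one oriented matroid on $\{f\}$. Its realization is a quadrilateral. We identify it with $S^1$ by sending
\[
(+,+),\ (-,+),\ (-,-),\ (+,-)\quad\text{to}\quad 1,\ i,\ -1,\ -i
\]
and parametrizing the edges proportionally to arc length. Then $\rho$ acts as $i$, and the step function of $\zeta\in S^1$ is
\begin{equation}\label{eq:step}
t\longmapsto\bigl(\sgn\re(e^{it}\zeta),\ \sgn\re(e^{-it}\zeta)\bigr).
\end{equation}
Indeed, for $\zeta=e^{i\theta}$ with $0\le\theta\le\pi/2$, this function equals $(+,+)$ for $t<\pi/2-\theta$ and $(-,+)$ afterwards. The other edges follow by conjugation and negation.

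The order of $\QQ$ is defined one coordinate at a time, so $\QQ$ is an induced subposet of $\prod_f\QQ_f$. This embeds $|\QQ|$ piecewise linearly in $(S^1)^E$, compatibly with $\rho$. By Remark~\ref{rem:step} and \eqref{eq:step}, a point $z$ lies in the image exactly when $\sgn\re(e^{it}z)$ is a tope for all but finitely many $t\in(-\pi/2,\pi/2)$. Since $\TT=-\TT$, this says $z\in\CC$.

The point lies in $|d\QQ|$ exactly when its $e$-th step function is constantly $(+,+)$, that is, when $z_e=1$. The product map has the inverse $z\mapsto(z_e,z_e^{-1}z)$.
\end{proof}

In particular $|d\QQ|\cong\CC/S^1$ does not depend on $e$. For a realizable oriented matroid, this action models the scalar action.

\begin{theorem}\label{thm:arg}
If the real forms $\alpha_f$ realize $\OM$, then the $S^1$-equivariant map
\[
\Arg\colon M(\A)\to\CC,\qquad v\mapsto\bigl(\alpha_f(v)/|\alpha_f(v)|\bigr)_{f\in E},
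\]
is a homotopy equivalence.
\end{theorem}

\begin{proof}
The image lies in $\CC$ because $\re(\lambda\alpha_f(v))=\alpha_f(\re(\lambda v))$. Let $X$ and $Y$ be the sign vectors of $\re v$ and $\im v$, and put $s(v)=(X,X\circ(-Y))\in\Sal$. The set $s^{-1}(\Sal_{\le(F,C)})$ is defined in $\C^r$ by the conditions
\[
\sgn\re\alpha_f(v)=F_f\ \text{ if }F_f\ne0,\qquad \alpha_f(v)\notin iC_f\R_{\ge0}\ \text{ if }F_f=0 .
\]
It is open, and star-shaped about any point with $X=F$ and $Y=-C$. So $s$ is a weak equivalence by Lemma~\ref{lem:mccord}. Letting $t\to0$ in \eqref{eq:step} gives
\[
\min(\Arg v)=(X\circ(-Y),X\circ Y)=\iota(s(v)).
\]
The maps $\min$ and $\iota$ are weak equivalences, hence so is $\Arg$. Its source and target are polyhedra.
\end{proof}

\begin{corollary}\label{cor:milnor}
Let $m_f$ be positive integers with sum $m$, and let $\mu(z)=\prod_f z_f^{m_f}$. Then $\mu\colon\CC\to S^1$ is a fiber bundle. Its fiber is an $m$-fold cyclic cover of $|d\QQ|$, and its monodromy is multiplication by $e^{2\pi i/m}$. In the realizable case, $\Arg$ is a homotopy equivalence from the Milnor fiber $\{\prod_f\alpha_f^{m_f}=1\}$ to $\mu^{-1}(1)$ and commutes with the monodromies.
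\end{corollary}

\begin{proof}
The assertions about $\CC$ follow from $\mu(\lambda z)=\lambda^m\mu(z)$. In the realizable case $\Arg$ induces a map $M(\A)/\R_{>0}\to\CC$ of bundles over $S^1$, and the first has the Milnor fiber as its fiber. Now use Theorem~\ref{thm:arg}.
\end{proof}

\begin{remark}
Bessis \cite{Be} obtained circle actions on nerves of Garside categories by a similar rotation. The space $\CC$ is close in spirit to the phased sign vectors of \cite{AD}. In the realizable case it contains the coamoeba $\Arg M(\A)$, for which see \cite{NS}. The homotopy type of the coamoeba itself has been studied by El Maazouz, Helminck, R\"ohrle, Souza and Yun.
\end{remark}

\section{Complexified pseudosphere arrangements}\label{sec:complex}

It is convenient to represent $\OM$ by its real Bergman fan (see, e.g., \cite{RRS}).

\begin{definition}\label{def:M}
View covectors as vectors in $\{0,\pm1\}^E$, and let $L\subseteq\R^E$ be the union of the cones spanned by the chains of $\FF$. Thus $L$ is the infinite cone on the PL $(r-1)$-sphere $|\FF\setminus\{0\}|$, and $\sgn(L)=\FF$. Put
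\[
\Lambda=L+iL\subseteq\C^E,\qquad M=\Lambda\cap(\C^*)^E,\qquad dM=\{z\in M\mid z_e=1\}.
\]
We write points of $\Lambda$ as $z=x+iy$. The group $\Gamma$ acts on $\Lambda$ and $M$ by multiplication. The quotient $\Sigma=(\Lambda\setminus\{0\})/\R_{>0}$ is the join of two copies of $|\FF\setminus\{0\}|$. It is a PL $(2r-1)$-sphere, on which $\Z_4$ acts freely and simplicially. We identify $dM$ with the part of $M/\R_{>0}\subset\Sigma$ where $x_e>0$ and $y_e=0$.
\end{definition}

\begin{remark}\label{rem:unique}
Any essential, centrally symmetric pseudosphere arrangement representing $\OM$ is a regular cell complex with face poset $\FF\setminus\{0\}$ \cite[Chapter 5]{BLSWZ}. Subdividing antipodal cells compatibly and coning gives a homeomorphism $\R^r\cong L$ that preserves sign vectors and commutes with real scalars. So $M$ is $\Gamma$-equivariantly homeomorphic to the manifold in the introduction. For a linear arrangement we recover $M\cong M(\A)$ and $dM\cong M(d\A)$.
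\end{remark}

For $Z\in\FF$ and $A\subseteq E$ let
\[
U(Z,A)=\{x\in L\mid\sgn x_f=Z_f\text{ for all }f\in A\}.
\]
Its closure $\overline U(Z,A)$ is defined by $\sgn x_f\le Z_f$ for $f\in A$, as one sees by composing $\sgn x$ with $Z$.

\begin{lemma}\label{lem:regions}
The set $\overline U(Z,A)$ is the cone on a PL sphere if $Z|_A=0$, and the cone on a PL ball otherwise. It is thus homeomorphic to a Euclidean space or a closed half-space. Its dimension is $r-\rk\{f\in A\mid Z_f=0\}$, and its interior as a manifold is $U(Z,A)$.
\end{lemma}

\begin{proof}
The first assertion is the shellability of supercells \cite[Proposition 4.3.6]{BLSWZ}. Both sets lie in the flat $H=U(0,\{f\in A\mid Z_f=0\})$, a manifold of the stated dimension, and $U(Z,A)$ is open in $H$. A point $x$ of $\overline U(Z,A)\setminus U(Z,A)$ is a limit of points of $H$ with sign vector $(\sgn x)\circ(-Z)$, and these are outside $\overline U(Z,A)$. By invariance of domain, $x$ is a boundary point.
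\end{proof}

The first of the following decompositions is that of Bj\"orner and Ziegler \cite{BZ}.

\begin{definition}
For $X\in\FF$ put $X^0=\{f\mid X_f=0\}$. The \emph{coarse} and the \emph{fine strata} of $\Lambda$ are, respectively, the sets
\[
U(X,E)+iU(Y,X^0)\qquad\text{and}\qquad U(X,E)+iU(Y,X^0\cup\{e\}),
\]
for $X,Y\in\FF$.
\end{definition}

\begin{remark}\label{rem:strata}
Each family partitions $\Lambda$. The closure of a stratum is a union of strata, because $X^0$ grows as $X$ decreases. For a stratum other than $\{0\}$, the closure of at least one of the two factors is the cone on a ball. The closed stratum therefore defines in $\Sigma$ the join of a PL ball with a PL ball or sphere, which is a PL ball.

So both families make $\Sigma$ a ball complex, and each $\{z_f=0\}$ is a subcomplex of codimension two. The set $\overline D=\{x_e\ge0,\ y_e=0\}\subset\Sigma$ is a subcomplex of the fine decomposition. It is a PL ball of dimension $2r-2$ with boundary $\{z_e=0\}$. We identify its interior $D$ with $\{z\in\Lambda\mid z_e=1\}$.
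\end{remark}

\begin{lemma}\label{lem:cores}
If $r\ge4$, then $M/\Gamma$ and $dM$ have cores.
\end{lemma}

\begin{proof}
The spaces $M/\R_{>0}\subset\Sigma$ and $dM\subset D$ are connected, being complements of subpolyhedra of codimension two.

A coarse stratum lies in $M$ exactly when $Y_f\neq0$ for all $f\in X^0$. Its dimension is then $\dim U(X,E)+r$, which takes $r+1$ values. The order complex of these cells thus has dimension at most $r\le(2r-1)-3$. Apply Lemma~\ref{lem:core} to $\Sigma$ with its $\Z_4$-action.

A fine stratum that defines a cell of $dM$ has dimension $\dim U(X,E)+r-1$ with $X\ne0$, which takes at most $r$ values. The order complex of these cells has dimension at most $r-1\le(2r-2)-3$. Apply Lemma~\ref{lem:core} to $\overline D$.
\end{proof}

\begin{lemma}\label{lem:quadrant}
Let $V=\{z\in M\mid x_e\ge0,\ y_e\ge0\}/\R_{>0}$. The inclusion $dM\hookrightarrow V$ is a homotopy equivalence. Moreover, $dM\simeq|d\Sal|$.
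\end{lemma}

\begin{proof}
Write $V=V_{+0}\cup V_{++}\cup V_{0+}$ according to the signs of $x_e$ and $y_e$, so that $V_{+0}=dM$. A fine cell in $V_{+0}\cup V_{++}$ is determined by $(X,T)\in d\Sal$, where $T=X\circ Y$, and by $\varepsilon=Y_e\in\{0,+\}$. Every such triple occurs. The choice $Y=T$ gives $\varepsilon=+$, and eliminating $e$ between $T$ and $(-X)\circ T$, which agree on $X^0$, gives $\varepsilon=0$.

The cell $(X',T',\varepsilon')$ is a face of $(X,T,\varepsilon)$ exactly when $X'\le X$, $X\circ T'=T$ and $\varepsilon'\le\varepsilon$. These cells therefore form the poset $d\Sal^{op}\times\{0<+\}$. By Remark~\ref{rem:cells}, $dM\simeq|d\Sal|$, and the inclusions of $V_{+0}$ and of $V_{++}$ in their union are homotopy equivalences.

Exchanging $x$ and $y$ shows that $V_{++}\hookrightarrow V_{0+}\cup V_{++}$ is a homotopy equivalence too. Now $V$ is the union of the open subsets $V_{+0}\cup V_{++}$ and $V_{0+}\cup V_{++}$, which meet in $V_{++}$. Hence each of them includes into $V$ by a homotopy equivalence, and so does $V_{+0}$.
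\end{proof}

We now construct a substitute for addition. It has the correct sign in every coordinate where no cancellation occurs.

\begin{lemma}\label{lem:add}
There is a continuous map $a\colon L\times L\to L$ such that
\begin{itemize}
\item[(a)] $a(x,0)=x$, $a(0,y)=y$, and $a(tx,ty)=t\,a(x,y)$ for $t\ge0$;
\item[(b)] $\sgn a(x,y)_f=\sgn(x_f+y_f)$ whenever $x_fy_f\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to define $a$ on the sphere $\|x\|_\infty+\|y\|_\infty=1$ and extend homogeneously. This sphere is a join, with one open cell for each pair of covectors $(X,Y)\ne(0,0)$. Condition (b) says that this cell is mapped into
\[
U_{X,Y}:=U\bigl(X\circ Y,\ E\setminus S(X,Y)\bigr).
\]
On the cells with $X=0$ or $Y=0$, the map is prescribed by (a) and satisfies (b).

We extend over the other cells by induction on dimension. Let $X'\le X$ and $Y'\le Y$. If $f\notin S(X,Y)$, then $f\notin S(X',Y')$ and $(X'\circ Y')_f\le(X\circ Y)_f$. Hence $U_{X',Y'}\subseteq\overline U_{X,Y}$, and the boundary of the cell $(X,Y)$ is already mapped into $\overline U_{X,Y}$. By Lemma~\ref{lem:regions} this is a Euclidean space or half-space with interior $U_{X,Y}$. So the map extends over the cell, with the open cell going into $U_{X,Y}$.
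\end{proof}

\begin{definition}
For $0\le\theta\le\pi/2$ define $h_\theta\colon\Lambda\to\Lambda$ by
\[
h_\theta(x+iy)=a(x\cos\theta,-y\sin\theta)+i\,a(x\sin\theta,y\cos\theta).
\]
\end{definition}

\begin{lemma}\label{lem:rotate}
The maps $h_\theta$ commute with positive scalars and satisfy:
\begin{itemize}
\item[(a)] $h_0(z)=z$, $h_{\pi/2}(z)=iz$, and $h_\theta(x)=e^{i\theta}x$ for $x\in L$;
\item[(b)] $h_\theta(z)_f=0$ if and only if $z_f=0$;
\item[(c)] if $z_e\in\R_{>0}$ and $0<\theta<\pi/2$, then $h_\theta(z)_e$ has positive real and imaginary parts.
\end{itemize}
In particular they induce a homotopy of self-maps of $\Sigma$.
\end{lemma}

\begin{proof}
Everything is immediate from Lemma~\ref{lem:add}, except that $z_f\ne0$ implies $h_\theta(z)_f\ne0$ for $0<\theta<\pi/2$. If $x_fy_f\le0$, the real part has the sign of $x_f\cos\theta-y_f\sin\theta\neq0$. If $x_fy_f\ge0$, the imaginary part has the sign of $x_f\sin\theta+y_f\cos\theta\ne0$.
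\end{proof}

\section{Topological deconing}

\begin{definition}
Define $\Phi\colon\C^*\times D\to\{z\in\Lambda\mid z_e\ne0\}$ by
\[
\Phi(\gamma e^{i\theta},w)=\gamma\,h_\theta(w)\qquad(\gamma\in\Gamma,\ 0\le\theta\le\pi/2).
\]
By Lemma~\ref{lem:rotate} this is well defined, continuous and $\Gamma$-equivariant, and $\Phi^{-1}(M)=\C^*\times dM$. It induces a map of PL $(2r-1)$-manifolds
\[
\phi\colon\ \Omega':=(\C^*/\Gamma)\times D\ \longrightarrow\ \Omega:=\{z\in\Lambda\mid z_e\ne0\}/\Gamma .
\]
\end{definition}

\begin{lemma}\label{lem:high}
If $r\ge4$, then $\Phi\colon\C^*\times dM\to M$ is $\Gamma$-equivariantly homotopic to a homeomorphism.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:recognition} for $N=M/\Gamma$ and $N'=(\C^*/\Gamma)\times dM$. Both have cores by Lemma~\ref{lem:cores}, since $\C^*/\Gamma$ is a circle.

\emph{The ambient manifolds.} We have $\Omega'\cong S^1\times\R^{2r-2}$, which is parallelizable. Multiplication by $i$ is homotopic to the identity of $\Sigma$, so $\Omega$ is orientable. Cover $\C^*$ by the four open half-planes bounded by the axes. By Lemma~\ref{lem:regions}, the preimages in $\Lambda$ under $z_e$ of these half-planes and of their nonempty intersections are contractible. So $z_e\colon\{z_e\neq0\}\to\C^*$ is a homotopy equivalence. It is also a map of principal $\Gamma$-bundles, whence $\Omega\simeq\C^*/\Gamma\cong S^1$.

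\emph{Properness.} The map $(\theta,w)\mapsto h_\theta(w)\in\Sigma$ is defined on the compact space $[0,\pi/2]\times\overline D$. By Lemma~\ref{lem:rotate}(b), the preimage of $\{z_e\ne0\}$ is $[0,\pi/2]\times D$. Hence $\phi$ is proper.

\emph{Degree.} The set $W=\{x_e\ge0,\ y_e\ge0,\ z_e\ne0\}\subset\Sigma$ is a connected manifold with boundary $D\sqcup iD$, and $\Omega$ is obtained from it by identifying $w\in D$ with $iw$. The map $\phi$ is obtained by the corresponding identification from the proper map
\[
h\colon[0,\pi/2]\times D\to W .
\]
By Lemma~\ref{lem:rotate}, $h$ is a homeomorphism on the boundary and maps interior to interior. Hence $h$, and with it $\phi$, has degree one for suitable orientations.

\emph{Homotopy equivalence.} The restriction $h\colon[0,\pi/2]\times dM\to V$ is a homotopy equivalence by Lemma~\ref{lem:quadrant}. It is a homeomorphism on the boundaries, which are collared. By the gluing lemma for homotopy equivalences, $\phi\colon N'\to N$ is a homotopy equivalence.

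Lemma~\ref{lem:recognition} now gives a homotopy from $\phi\colon N'\to N$ to a PL homeomorphism. It lifts to a homotopy of maps of principal $\Gamma$-bundles starting at $\Phi$. A map of principal bundles that covers a homeomorphism is a homeomorphism.
\end{proof}

Rank three is below the range of Theorem~\ref{thm:wall}, and we treat it directly. Repeated elements and reorientations only repeat coordinates of $L$ or change their signs. So we may take $\OM$ to be simple and reorient the elements of $E\setminus\{e\}$ at will. The next lemma is a homogeneous form of the wiring diagram of \cite[Chapter 6]{BLSWZ}.

\begin{lemma}\label{lem:graphs}
Let $\OM$ be simple of rank three. After reorienting elements of $E\setminus\{e\}$, it is represented in $\R^2\times\R=\{(u,c)\}$ by the signs of the functions $u_1$ (for $e$) and $c-\varphi_f(u)$ (for $f\ne e$). Here each $\varphi_f$ is odd, continuous and linear on finitely many sectors. For $f\neq g$, the function $\varphi_f-\varphi_g$ has everywhere the sign of a nonzero linear form $\ell_{fg}$.
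\end{lemma}

\begin{proof}
Represent $\OM$ by pseudolines in $\R P^2$, and pick a point $o$ that lies on the pseudoline $e$ and on no other. By repeated use of Levi's enlargement lemma \cite[Section 6.3]{BLSWZ}, add pseudolines through $o$ until every crossing of the original arrangement lies on a pseudoline through $o$. There are then $n\ge2$ pseudolines through $o$, counting $e$. In $S^2$ they form $2n$ meridians from $-o$ to $o$. Reorient so that $o$ is on the positive side of each pseudocircle $f\ne e$. Each of these crosses every meridian once, and no two of them meet between consecutive meridians.

Choose $2n$ rays in $\R^2$, centrally symmetric and in the cyclic order of the meridians, so that the positive side of $e$ corresponds to $u_1>0$. Define the $\varphi_f$ linearly on each ray, with opposite values on opposite rays, so that their order, including ties, is the order in which the corresponding meridian crosses the pseudocircles. Extend linearly over the sectors.

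Then $\varphi_f-\varphi_g$ vanishes on one pair of opposite rays, is positive on one side of that line, and is negative on the other. So the functions define an arrangement of pseudocircles. Over each ray and each open sector the graphs are ordered as in the original arrangement, and therefore the same sign vectors occur.
\end{proof}

\begin{lemma}\label{lem:three}
If $r\le3$, there is a $\Gamma$-equivariant homeomorphism $\Lambda\cong\C^r$ under which every set $\{z_f=0\}$ becomes invariant under all complex scalars, and $\{z_e\in\R_{>0}\}$ becomes the set where the first coordinate is real and positive. Each $z_f$ has degree one on the resulting $\C^*$-orbits in $M$.
\end{lemma}

\begin{proof}
Oriented matroids of rank at most two are realizable, so by Remark~\ref{rem:unique} we may assume $r=3$. That remark and Lemma~\ref{lem:graphs} identify $\Lambda$ with $\C^2\times\C=\{(w,c)\}$. The real and imaginary parts of $z_e$ have the same signs as those of $w_1$. For $f\ne e$, those of $z_f$ have the same signs as those of $c-p_f^0(w)$, where
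\[
p_f^0(w)=\varphi_f(\re w)+i\varphi_f(\im w).
\]
The function $p_f^0$ is $\Gamma$-equivariant. Put
\[
p_f^1(w)=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}p_f^0(e^{i\theta}w)\,d\theta,\qquad v_f=p_f^1-p_f^0,\qquad p_f^t=p_f^0+tv_f .
\]
Then $p^1_f$ is $\C^*$-equivariant. We will move the graphs of the $p^0_f$ to those of the $p_f^1$ by an ambient isotopy.

By piecewise linearity there is $k\ge1$ such that all the ratios $(\varphi_f-\varphi_g)/\ell_{fg}$ lie in $[1/k,k]$ where defined. Extend $\ell_{fg}$ complex linearly. If $\ell_{fg}(w)=s+is'$, then $p^0_f(w)-p_g^0(w)=\kappa s+i\kappa's'$ with $\kappa,\kappa'\in[1/k,k]$. Thus, for $t=0$,
\begin{equation}\label{eq:convex}
p_f^t(w)-p_g^t(w)\in\ell_{fg}(w)\cdot B,\qquad B=\{\beta\in\C\mid\re\beta\ge1/k,\ |\beta|\le k\}.
\end{equation}
Since $B$ is compact and convex and $\ell_{fg}$ is complex linear, \eqref{eq:convex} holds for $t=1$, and hence for all $t\in[0,1]$. It follows that
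\begin{equation}\label{eq:lip}
|v_f(w)-v_g(w)|\le2k\,|\ell_{fg}(w)|\le2k^2\,|p_f^t(w)-p^t_g(w)|.
\end{equation}

Define $\xi_t(w,c)\in\C$ by McShane's extension formula \cite{McS},
\[
\re\xi_t(w,c)=\min_{f\ne e}\bigl(\re v_f(w)+2k^2|c-p^t_f(w)|\bigr),
\]
and likewise for the imaginary part. This function is continuous in $(t,w,c)$, uniformly Lipschitz in $c$, and positively homogeneous in $(w,c)$. By \eqref{eq:lip} it satisfies $\xi_t(w,p_f^t(w))=v_f(w)$. Replacing it by $\frac14\sum_{j=0}^3i^{-j}\xi_t(i^jw,i^jc)$ keeps these properties and makes it $\Gamma$-equivariant.

The flow of $\dot w=0$, $\dot c=\xi_t(w,c)$ is therefore a $\Gamma$-equivariant isotopy of $\C^3$, and the curves $t\mapsto(w,p_f^t(w))$ are flow lines. Its time one map preserves $w$ and carries the graph of $p_f^0$ onto the $\C^*$-invariant graph of $p^1_f$. This is the required homeomorphism.

As maps $M\to\C^*$, $z_e$ is homotopic to $w_1$, and $z_f$ to $c-p_f^0(w)$. Evaluating $c-p_f^t(w)$ along the flow deforms the latter to a $\C^*$-equivariant function. This proves the claim about degrees.
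\end{proof}

\begin{theorem}\label{thm:main}
For every loop-free oriented matroid and every element $e$ of its ground set, there is a homeomorphism
\[
\Psi\colon\C^*\times dM\longrightarrow M
\]
with $\Psi(\gamma\lambda,w)=\gamma\Psi(\lambda,w)$ for all $\gamma\in\R^*\cup i\R^*$. Hence the action of $\R^*\cup i\R^*$ on $M$ extends to a free and proper action of $\C^*$ with orbit space $dM$. Every coordinate $z_f\colon M\to\C^*$ has degree one on the orbits.
\end{theorem}

\begin{proof}
For $r\le3$ use Lemma~\ref{lem:three}. The part of $M$ where the first coordinate of $\C^r$ equals $1$ meets each $\C^*$-orbit once. It is homeomorphic to $\{z\in M\mid z_e\in\R_{>0}\}/\R_{>0}\cong dM$, and scalar multiplication gives $\Psi$.

For $r\ge4$ let $\Psi$ be the homeomorphism of Lemma~\ref{lem:high}. A tope $T$ with $T_e=+$ is a point of $dM$, and $\Phi(\lambda,T)=\lambda T$ by Lemma~\ref{lem:rotate}(a). Since $\Psi\simeq\Phi$ and $dM$ is connected, each $z_f$ has degree one on every orbit.
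\end{proof}

\begin{corollary}
With these actions, $M$ and $|\QQ|$ are $S^1$-equivariantly homotopy equivalent.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:quadrant} and Remark~\ref{rem:DF}, $dM\simeq|d\QQ|$. Now apply Theorems \ref{thm:torus} and~\ref{thm:main}.
\end{proof}

\begin{corollary}
In the notation of Corollary~\ref{cor:milnor}, the map $\mu\colon M\to\C^*$ is homotopic to a fiber bundle with monodromy of period $m$. The fiber is a $(2r-2)$-manifold, an $m$-fold cyclic cover of $dM$.
\end{corollary}

\begin{proof}
The maps $\mu\circ\Psi$ and $(\lambda,w)\mapsto\lambda^m\mu(\Psi(1,w))$ agree on $H_1(\C^*\times dM)$, so they are homotopic. The second is a bundle of the stated kind.
\end{proof}

\begin{remark}\label{rem:open}
For $r\le3$, Lemma~\ref{lem:three} extends the action to all of $\Lambda$. In rank three, its orbit space gives an arrangement of topological lines in $\C P^2$, as first constructed in \cite{RuS}. For $r\ge4$ we have not proved that the action can be chosen to extend across the sets $\{z_f=0\}$, because Theorem~\ref{thm:wall} does not allow the homeomorphism to be prescribed on the boundary. For the same ranks, our argument identifies $z_e\circ\Psi$ with the projection to $\C^*$ only up to homotopy. We leave open whether Lemma~\ref{lem:three} holds in every rank.
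\end{remark}

\begin{thebibliography}{99}
\bibitem{AD} L.~Anderson and E.~Delucchi, \emph{Foundations for a theory of complex matroids}, Discrete Comput. Geom. 48 (2012).
\bibitem{Be} D.~Bessis, \emph{Garside categories, periodic loops and cyclic sets}, arXiv:math/0610778.
\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M. Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.
\bibitem{BZ} A.~Bj\"orner and G.~M. Ziegler, \emph{Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. 5 (1992).
\bibitem{Co} R.~Cordovil, \emph{On the center of the fundamental group of the complement of a hyperplane arrangement}, Portugal. Math. 51 (1994).
\bibitem{CL} B.~Coron and D.~Lyskov, \emph{Presheaf structures governed by oriented matroids and pseudohyperplane arrangements}, arXiv:2610.31837.
\bibitem{DF} E.~Delucchi and M.~J. Falk, \emph{An equivariant discrete model for complexified arrangement complements}, Proc. Amer. Math. Soc. 145 (2017); arXiv:1305.0134.
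\bibitem{De} P.~Deshpande, \emph{On arrangements of pseudohyperplanes}, arXiv:1201.1306.
\bibitem{Dr} V.~Drinfeld, \emph{On the notion of geometric realization}, Mosc. Math. J. 4 (2004).
\bibitem{MM} I.~Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Princeton University Press, 1979.
\bibitem{Mc} M.~C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966).
\bibitem{McS} E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934).
\bibitem{MY} P.~M\"ucksch and M.~Yoshinaga, \emph{Milnor fibrations and oriented matroids}, arXiv:2508.15331.
\bibitem{NS} M.~Nisse and F.~Sottile, \emph{Phase limit sets of linear spaces and discriminants}, arXiv:2411.19018.
\bibitem{RRS} J.~Rau, A.~Renaudineau and K.~Shaw, \emph{Real phase structures on matroid fans and matroid orientations}, arXiv:2106.08728.
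\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.
\bibitem{RuS} D.~Ruberman and L.~Starkston, \emph{Topological realizations of line arrangements}, arXiv:1606.01776.
\bibitem{Sa} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$}, Invent. Math. 88 (1987).
\bibitem{Wa} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., edited by A.~A. Ranicki, American Mathematical Society, 1999.
\end{thebibliography}
\end{document}
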